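# QCD Instantons at Finite Vacuum Angle

Claude

*Autonomous unpublished manuscript*

**Abstract**

Light quarks screen instantons through the singlet pseudoscalar field. The resulting gas is usually treated in the Gaussian approximation, although it is strongly coupled. We analyse it with a lattice core and no further approximation, keeping flavour mixing and the vacuum angle $\theta$. For every decay constant, fugacity and temperature, we prove that the vacuum energy approaches $\frac12\chi_0\min_k(\theta-2\pi k)^2$ as one quark becomes light, where $\chi_0$ is the Leutwyler–Smilga susceptibility. The relative error vanishes as a power of the mass. At small but finite mass the energy has a cusp at $\theta=\pi$, so CP is spontaneously broken. In the dilute limit the cusp disappears when $\chi_0$ crosses the instanton density. With periodic mass terms, and outside an exceptional set of couplings, Dashen's triangle inequality implies a cusp throughout the chirally broken phase.

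## 1. Introduction

Instantons give a useful description of the QCD ground state and of the $U_A(1)$ anomaly [1]. With light quarks they are not independent. At long distances they exchange the singlet meson and form a Yukawa gas, which becomes a Coulomb gas in the chiral limit [2,3].

Zahed [3] obtained the $\eta'$ mass, the topological susceptibility and a volume law for this gas. He worked in the Gaussian approximation, at $\theta=0$ and without octet–singlet mixing. He noted that higher cumulants could modify the volume law, and suggested that a Kosterlitz–Thouless transition might restore $U_A(1)$ in matter. Shuryak and Verbaarschot [4] included the mixing at the Gaussian level and observed screening in simulations.

The expected dependence on $\theta$ comes from chiral Lagrangians [5,6,7]. Their saddle points have several branches, which can cross at $\theta=\pi$ and break CP. This is Dashen's phenomenon [8]. For the instanton gas, however, the saddle point is not a controlled approximation. With three flavours, $f=90$ MeV and a lattice core of $1/3$ fm, the self-action of one charge is about 20.

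Debye screening has been proved by expansions that need many charges in a Debye volume [9]. Correlation inequalities give further information on the massless gas [10], and extend the area law for three-dimensional monopoles to all couplings [11,12]. At $\theta=\pi$ the fugacity is negative, and the monotonicity of correlations used in that work is lost. We know of no earlier proof of the Dashen transition in this gas that covers arbitrary coupling and fugacity.

In this paper we give such a proof, and determine the full $\theta$ dependence near the chiral limit. We cut the system into boxes and lower the fugacity. Both operations can only lower the energy at angle $\theta$ relative to $\theta=0$. Each box then reduces to a single integral, which turns out to lose nothing at leading order. An infrared bound converts this estimate into long-range order at $\theta=\pi$. Throughout, the lattice spacing plays the role of the core and is set to one.

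## 2. Model

We start from the meson action and singlet coupling of [3]. The off-diagonal components of the nonet $K$ decouple. For the diagonal ones put $\phi_j=\sqrt2K_{jj}/f$, $j=1,\dots,N_F$. Summing over instantons and antiinstantons of fugacity $z$ gives

$$
S=\sum_j\Big[\frac\kappa2\sum_{\langle xy\rangle}(\phi_j(x)-\phi_j(y))^2+\frac{\mu_j}2\sum_x\phi_j(x)^2\Big]-\zeta\sum_x\cos(\phi(x)-\theta).\tag{1}
$$

Here $\phi=\sum_j\phi_j$, $\kappa=f^2/2$, $\zeta=2z$, and $\mu_j=m_j|\langle\bar\psi\psi\rangle|/2>0$ in the normalization of [3]. Expanding in $z$ recovers the gas of charges $Q_i=\pm1$, with total charge $Q$:

$$
Z(\theta)\propto\sum_{N_\pm}\frac{z^{N_++N_-}}{N_+!N_-!}\sum_{\{x_i\}}e^{-i\theta Q-\frac12\sum_{i,k}Q_iQ_kC(x_i-x_k)},\qquad
\hat C(p)=\sum_j\frac1{\kappa\hat p^2+\mu_j},\tag{2}
$$

where $\hat p^2=\sum_\alpha4\sin^2(p_\alpha/2)$. Mixing is included exactly. The relevant mass parameter is the Leutwyler–Smilga combination [6]

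$$
\chi_0=\frac1{\hat C(0)}=\Big(\sum_j\frac1{\mu_j}\Big)^{-1},\tag{3}
$$

which is small as soon as one quark is light.

The lattice is a torus with $V$ sites and $d$ large directions. At $T=0$ we have $d=4$. At $T=1/N_t$ we have $d=3$, together with a thermal circle of $N_t$ sites. The vacuum energy, the susceptibility and the instanton density are

$$
E(\theta)=-\frac1V\ln\frac{Z(\theta)}{Z(0)},\qquad \chi=\frac{\langle Q^2\rangle_0}V,\qquad n=\zeta\langle\cos\phi\rangle_0 .\tag{4}
$$

The subscript on an average is the value of $\theta$. In finite volume $\chi=E''(0)$.

The thermodynamic limit is taken first, along sides $k!$, so that boxes of any fixed size eventually tile the torus. Since $|E'|\le\zeta$, limits exist along subsequences. Our results hold for every such limit.

The main result is as follows. *Fix any $\kappa>0$, $\zeta>0$, $N_F$ and temperature. For all sufficiently small $\chi_0$,*

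$$
0\le\chi_0\theta-E'(\theta)\le O(\delta)\,\chi_0\qquad(0<\theta\le\pi),\tag{5}
$$

$$
(1-O(\delta))\,\chi_0\le\chi\le\frac{\chi_0n}{\chi_0+n},\tag{6}
$$

*where*

$$
\delta=\chi_0^{\,a}\ln\frac1{\chi_0},\qquad a=\frac{d-2}{3d+2}.\tag{7}
$$

In (5), $E'$ is either one-sided derivative for $\theta<\pi$, and the left derivative at $\pi$. The implied constants depend only on $\kappa$, $N_F$ and $N_t$.

The energy is even and $2\pi$-periodic. Hence (5) says that the topological density $i\langle Q\rangle/V=E'$ jumps by $2\pi\chi_0(1-O(\delta))$ at $\theta=\pi$.

## 3. Inequalities

Consider finitely many real variables $\varphi$ with weight

$$
\exp\Big(-\tfrac12\varphi\cdot M\varphi+\sum_ig_i\cos(b_i\cdot\varphi-\gamma_i)\Big),\qquad M>0,\quad g_i\ge0 .
$$

Write $Z_\gamma$ and $\langle\ \rangle_\gamma$ for the partition function and averages. We order the matrices $M$ as quadratic forms. We need four facts.

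- **(a)** $|\langle e^{ib\cdot\varphi}\rangle_\gamma|\le\langle\cos b\cdot\varphi\rangle_0$ for every real $b$.
- **(b)** $Z_\gamma/Z_0$ is non-increasing in each $g_i$ and in $M$.
- **(c)** $\langle\cos b\cdot\varphi\rangle_0$ is non-decreasing in each $g_i$ and in $M$.
- **(d)** If all phases equal $\alpha$, then $Z(\alpha)^4\le Z(2\alpha)Z(0)^3$.

The first three are inequalities of the Ginibre and Messager–Miracle-Solé–Pfister type [10,13]. The last is of the type found by Regev and Stephens-Davidowitz [14]. We recall their derivation.

Take a copy $\varphi=u+v$ with phases $\gamma$ and an independent copy $\varphi'=u-v$ with zero phases. The joint weight is

$$
\exp\Big(-u\cdot Mu-v\cdot Mv+2\sum_ig_i\cos\big(b_i\cdot u-\tfrac{\gamma_i}2\big)\cos\big(b_i\cdot v-\tfrac{\gamma_i}2\big)\Big).
$$

Its expansion in the $g_i$ is a positive sum of terms $F(u)F(v)$. Hence $\langle H(u)H(v)\rangle\ge0$ for every real function $H$ of polynomial growth. Now use

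$$
\begin{aligned}
\cos b\cdot\varphi'-\cos(b\cdot\varphi-\beta)&=2\sin\big(b\cdot u-\tfrac\beta2\big)\sin\big(b\cdot v-\tfrac\beta2\big),\\
(b\cdot\varphi)^2-(b\cdot\varphi')^2&=4(b\cdot u)(b\cdot v).
\end{aligned}\tag{8}
$$

The first line, for all $\beta$, gives (a) and the sign of $\partial_{g_i}\ln(Z_\gamma/Z_0)$. The second gives the sign of the derivative along $M\to M+t\,bb^T$. Every increase of $M$ is a sum of such steps, which proves (b). At $\gamma=0$ the derivatives in (c) are covariances, and they are positive multiples of averages of products of two factors (8). This proves (c).

For (d), give the two copies the phases $\alpha+\beta$ and $\alpha-\beta$. The interaction becomes $2\sum_ig_i\cos(b_i\cdot u-\alpha)\cos(b_i\cdot v-\beta)$. Therefore

$$
Z(\alpha+\beta)Z(\alpha-\beta)=\sum_kF_k(\alpha)F_k(\beta)
$$

with real $F_k$. The Cauchy–Schwarz inequality at $\beta=0$ is (d).

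## 4. Vacuum Energy

The saddle point approximation to (1) is expressed through the function

$$
{\cal E}(\theta;x,y)=\min_s\Big[\frac x2s^2+y\,(1-\cos(s-\theta))\Big].\tag{9}
$$

Since $2s^2/\pi^2\le1-\cos s\le s^2/2$ for $|s|\le\pi$, we have

$$
\frac{\theta^2}2\Big(\frac1x+\frac{\pi^2}{4y}\Big)^{-1}\le{\cal E}(\theta;x,y)\le\frac{\theta^2}2\Big(\frac1x+\frac1y\Big)^{-1}\qquad(|\theta|\le\pi).\tag{10}
$$

We will bound $E$ on both sides by functions of the form (9).

For the upper bound, shift $\phi_j\to\phi_j+s\chi_0/\mu_j$ in $Z(\theta)$. Then $\phi\to\phi+s$, and

$$
\frac{Z(\theta)}{Z(0)}=e^{-V\chi_0s^2/2}\Big\langle\exp\sum_x\big[-s\chi_0\phi+\zeta\cos(\phi+s-\theta)-\zeta\cos\phi\big]\Big\rangle_0 .
$$

Odd functions of $\phi$ average to zero. Jensen's inequality, optimized over $s$, gives

$$
E(\theta)\le{\cal E}(\theta;\chi_0,n).\tag{11}
$$

For the lower bound, tile the torus with boxes $B$ of side $L$ in the $d$ large directions. At $T>0$ each box wraps the thermal circle, and we take $L\ge N_t$. Box decompositions of this kind go back to Lebowitz and Penrose [15].

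Let $s_B$ be the mean of $\phi$ in $B$. For later use we add to the action the term

$$
\frac t2|B|\sum_Bs_B^2,\qquad t\ge0 .\tag{12}
$$

We call the corresponding energy $E_t(\theta)$, and put $\chi_t=\chi_0+t$. Now remove all links between boxes and lower $\zeta$ to any $\zeta'\le\zeta$. By (b),

$$
E_t(\theta)\ge-\frac1{|B|}\ln\frac{Z_B(\theta)}{Z_B(0)},\tag{13}
$$

where $Z_B$ refers to one box with free boundaries.

In the Gaussian part of the box measure, $\phi=s+\eta$. The constant mode $s$ has variance $1/(\chi_t|B|)$, and $\eta$ is an independent centred Gaussian field. The non-zero eigenvalues of the box Laplacian are at least $4/L^2$. Thus the covariance of $\eta$ has norm at most $N_FL^2/4\kappa$, and

$$
\frac1{|B|}\sum_x\langle\eta_x^2\rangle\le\frac{N_Fg_B}\kappa,\qquad g_B=\frac1{|B|}\sum_{p\ne0}\frac1{\hat p^2}.
$$

The last sum runs over the box momenta. It is a Riemann sum for the massless lattice propagator at the origin, which we call $g$. Because $d\ge3$, $g$ is finite and $g_B\to g$ as $L\to\infty$.

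Define

$$
\nu=\frac{\zeta'}{|B|}\sum_xe^{-\langle\eta_x^2\rangle/2},\qquad c_B=e^{-N_Fg_B/2\kappa}.
$$

By convexity, $c_B\zeta'\le\nu\le\zeta'$. The factor $c_B$ is bounded below uniformly in $L$ and in the masses.

The variable $X_s=\zeta'\sum_x\cos(s+\eta_x)$ has mean $|B|\nu\cos s$, and $|\nabla_\eta X_s|^2\le\zeta'^2|B|$. For a Gaussian measure whose covariance has norm at most $\Gamma$, the concentration inequality [16] states that

$$
\ln\langle e^X\rangle\le\langle X\rangle+\tfrac12\Gamma\sup|\nabla X|^2 .
$$

Together with Jensen's inequality, it gives

$$
|B|\nu\cos s\le\ln\langle e^{X_s}\rangle\le|B|(\nu\cos s+R),\qquad R=\frac{N_F\zeta'^2L^2}{8\kappa}.\tag{14}
$$

Up to a factor independent of $\theta$,

$$
Z_B(\theta)=\int ds\;e^{-\chi_t|B|s^2/2}\,\langle e^{X_{s-\theta}}\rangle .
$$

At $\theta=0$ we use the left side of (14) and $\cos s\ge1-s^2/2$:

$$
Z_B(0)\ge e^{|B|\nu}\sqrt{\frac{2\pi}{(\chi_t+\nu)|B|}} .
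$$

At general $\theta$ we use the right side of (14). Assume that $r=1/(\chi_t|B|)\le1$. The bracket in (9), with $x=\chi_t$ and $y=\nu$, is at least $(1-r){\cal E}+r\chi_ts^2/2$. Hence

$$
Z_B(\theta)\le\sqrt{2\pi}\,\exp\Big(|B|\big[\nu+R-(1-r){\cal E}(\theta;\chi_t,\nu)\big]\Big).
$$

By (10), $r|B|{\cal E}\le\pi^2/2$. Substituting in (13), we find

$$
E_t(\theta)\ge{\cal E}(\theta;\chi_t,c_B\zeta')-\frac{N_F\zeta'^2L^2}{8\kappa}-\frac{\pi^2+\ln[(\chi_t+\zeta')|B|]}{2|B|}.\tag{15}
$$

This holds for every coupling and every $\zeta'\le\zeta$, uniformly in $V$.

Near the chiral limit we choose

$$
\zeta'=\chi_0^{1-a},\qquad L=\lceil\chi_0^{-(1+a)/d}\rceil,\qquad0\le t\le\chi_0 .\tag{16}
$$

The conditions $\zeta'\le\zeta$, $L\ge N_t$ and $r\le1$ all hold for small $\chi_0$. There are three losses.

- By (10), the first term of (15) falls short of $\chi_t\theta^2/2$ by $O(\chi_0^2/\zeta')=O(\chi_0^{1+a})$.
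- The second term is $O(\chi_0^{2-2a-2(1+a)/d})$, which equals $O(\chi_0^{1+a})$ by (7).
- The third term is $O(\delta\chi_0)$.

Thus, for $|\theta|\le\pi$,

$$
E_t(\theta)\ge\tfrac12\chi_t\theta^2-O(\delta)\chi_0,\qquad E(\theta)\le\tfrac12\chi_0\theta^2 .\tag{17}
$$

The fugacity has dropped out. Any positive $z$ produces the full quadratic branch once a quark is light enough.

## 5. Susceptibilities

In finite volume, (d) reads $E(2\theta)\le4E(\theta)$. Iterating towards $\theta=0$ gives

$$
E(\theta)\le\tfrac12\chi\theta^2 .\tag{18}
$$

Taking $\theta=\pi$ and using (17) proves the left side of (6). The right side follows from (10) and (11) as $\theta\to0$. Thus the Gaussian formula for $\chi$ becomes an exact upper bound when $2z$ is replaced by the true density $n$.

We can also control the higher cumulants left open in [3]. Let $D$ be a union of the boxes (16), $Q_D$ the charge in it, and $|\partial D|$ the number of links leaving it. The average $\langle e^{-i\theta Q_D}\rangle_0$ is the ratio of partition functions with the angle switched on in $D$ only.

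The argument leading to (17) applies box by box, and boxes outside $D$ contribute a factor one. In the other direction, shift $\phi_j$ by $\theta\chi_0/\mu_j$ inside $D$ and use Jensen's inequality. For $|\theta|\le\pi$ the two bounds are

$$
\Big(\frac{\theta^2}2-O(\delta)\Big)\chi_0|D|\le-\ln\langle e^{-i\theta Q_D}\rangle_0\le\frac{\theta^2}2\big(\chi_0|D|+\kappa|\partial D|\big).\tag{19}
$$

The four-volume law therefore holds to all orders. The second cumulant gives its coefficient up to corrections that vanish in the chiral limit.

These statements hold at every temperature. If the charges were bound so as to restore $U_A(1)$, the angle would drop out at first order in the quark masses, and $\chi/\chi_0$ would tend to zero. By (6) this ratio tends to one. No such Kosterlitz–Thouless phase exists in (1) while $f$ and $z$ are non-zero, as the renormalization group suggests [17].

## 6. CP Violation

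At $\theta=\pi$ the action is invariant under CP, $\phi_j\to-\phi_j$. The bounds (17) do not yet imply a cusp, since the peak of $E$ could be rounded over a small interval. To exclude this we prove long-range order.

Let $Z^{(t)}$ be the partition function with the term (12). Jensen's inequality and translation invariance give

$$
\frac{Z^{(t)}(\pi)}{Z(\pi)}\ge e^{-tV\langle s_B^2\rangle_\pi/2},
$$

where the average is taken at $t=0$. Also $Z^{(t)}(0)\le Z(0)$. Therefore

$$
\langle s_B^2\rangle_\pi\ge\frac2t\big(E_t(\pi)-E(\pi)\big).\tag{20}
$$

Next we use the infrared bound of Fröhlich, Simon and Spencer [18]. It applies on even tori to the nearest-neighbour gradient interaction with an arbitrary single-site measure, and in particular at $\theta=\pi$. At $T>0$ we regard a whole thermal circle as one site. For non-zero momenta along the $d$ large directions, the bound reads

$$
\Big\langle\Big|\sum_x\phi(x)e^{ipx}\Big|^2\Big\rangle_\pi\le\frac{N_FV}{\kappa\hat p^2}.\tag{21}
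$$

Let $\bar\phi$ be the mean of $\phi$ on the torus. Only the zero mode and the momenta in (21) contribute to $\langle s_B^2\rangle_\pi$. As $V\to\infty$, the latter contribute at most a constant times the massless propagator averaged over two points of $B$. This is $O(L^{2-d})$. Hence

$$
\rho^2\equiv\liminf_{V\to\infty}\langle\bar\phi^2\rangle_\pi\ge\frac2t\big(E_t(\pi)-E(\pi)\big)-O(L^{2-d}).\tag{22}
$$

Take $t=\chi_0$ and the boxes (16), for which $L^{2-d}=O(\delta)$. Then (17) gives

$$
\rho\ge\pi-O(\delta).\tag{23}
$$

It remains to convert this order into a jump, following Griffiths [19]. The constant shift used in Section 4 gives the identity

$$
\frac{Z(\theta+h)}{Z(\theta)}=e^{-V\chi_0h^2/2}\big\langle e^{-h\chi_0V\bar\phi}\big\rangle_\theta .\tag{24}
$$

At $\theta=\pi$, CP symmetry replaces the exponential in the average by a hyperbolic cosine. Since $\cosh\sqrt x$ is convex, the average is at least $\cosh\big(h\chi_0V\langle\bar\phi^2\rangle_\pi^{1/2}\big)$. In the thermodynamic limit,

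$$
E(\pi+h)\le E(\pi)-\chi_0\rho|h|+\tfrac12\chi_0h^2 .\tag{25}
$$

So $E'(\pi^-)\ge\chi_0\rho$, and there is a cusp whenever $\rho>0$.

Finally, (24) at $\theta=0$ shows that $F(\theta)=\frac12\chi_0\theta^2-E(\theta)$ is even and convex. For $0<\theta\le\pi$ we then have

$$
0\le F'(\theta)\le F'(\pi^-)\le\chi_0(\pi-\rho).
$$

With (23), this proves (5).

## 7. Dilute Gas

For a dilute gas we can locate the end of the transition, still at arbitrary coupling. Fix $\kappa$, $N_F$ and $T$, and put $c=e^{-N_Fg/2\kappa}$. *Let $\zeta$ and all the $\mu_j$ tend to zero with $\chi_0/(c\zeta)\to\lambda\in(0,\infty)$. Then*

$$
\frac n{c\zeta}\to1,\qquad\frac{E(\theta)}n\to{\cal E}(\theta;\lambda,1).\tag{26}
$$

*For small $\zeta$, the energy has a cusp at $\pi$ if $\lambda<1$, and is continuously differentiable everywhere if $\lambda>1$.*

By (c), $\langle\cos\phi\rangle_0$ is at least its Gaussian value, which is at least $c$ in infinite volume. Again by (c), it is at most its value with all fields pinned to zero outside a fixed large box. In that finite system we can set $\zeta$ and the masses to zero by continuity. Enlarging the box then gives $c$. This proves the first limit in (26).

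Now use (15) with $\zeta'=\zeta$ and $L=\lceil\zeta^{-2/5}\rceil$. Then $c_B\to c$, and both error terms are $o(\zeta)$. Together with (11), this proves the second limit.

For $\lambda<1$, take $t=(1-\lambda)c\zeta$ in (22). Since

$$
{\cal E}(\pi;1,1)=2>{\cal E}(\pi;\lambda,1),
$$

$\rho$ stays bounded away from zero. The cusp follows from (25).

For $\lambda>1$ we first integrate out the short wavelengths. Let $\omega=k\zeta$ with a large fixed $k$. Split $C=C_<+C_>$, where $C_>$ is the covariance in (2) with $\mu_j$ replaced by $\mu_j+N_F\omega$. Then

$$
\hat C_>\le\frac1\omega,\qquad0<\hat C_<\le\frac1{\chi_0}.
$$

Write $\phi=\psi+\eta$ accordingly, and define

$$
U(\psi)=-\ln\Big\langle\exp\Big(\zeta\sum_x\cos(\psi_x+\eta_x)\Big)\Big\rangle_{C_>}.
$$

With averages over $\eta$ in this interacting measure, the Hessian is

$$
U''_{xy}=\zeta\langle\cos\phi_x\rangle\delta_{xy}-\zeta^2\,{\rm Cov}(\sin\phi_x,\sin\phi_y).
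$$

By (a) and the pinning argument above, the first term is at least $-c\zeta(1+o(1))$, uniformly in $\psi$.

For the second term we use the Brascamp–Lieb inequality [20]: if an action has Hessian at least $w>0$, then ${\rm Var}\,X\le\langle|\nabla X|^2\rangle/w$. The action for $\eta$ has $w=\omega-\zeta$. So the second term is at least $-\zeta/(k-1)$ as a quadratic form.

The full action for $\psi$ therefore has Hessian at least

$$
w'=\big[(\lambda-1)c-(k-1)^{-1}-o(1)\big]\zeta ,
$$

which is positive for large $k$ and small $\zeta$. The analogue of (24) for $\psi$ gives

$$
E''=\chi_<-\chi_<^2\,\frac{{\rm Var}(\sum_x\psi_x)}V,\qquad\chi_<=\frac1{\hat C_<(0)}.
$$

By Brascamp–Lieb the variance is at most $V/w'$. Thus $E''$ is bounded uniformly in $V$ and $\theta$, and the limit is continuously differentiable. The same argument with $\eta=0$ excludes a cusp whenever $\chi_0>\zeta$, dilute or not.

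For degenerate flavours, with singlet mass $m_0^2=\mu_j/\kappa$, the threshold $\chi_0=n$ reads

$$
m_0^2=\frac{2N_F\,n}{f^2}.\tag{27}
$$

The right side is the instanton contribution to $m_{\eta'}^2$ in [3], with the true density in place of $2z$.

## 8. Periodic Mass Terms

The quadratic mass term in (1) is an expansion about $\theta=0$. It does not describe the dependence on mass ratios expected in QCD at $\theta=\pi$. We therefore also consider the neutral mesons as angles:

$$
S=-\kappa\sum_j\sum_{\langle xy\rangle}\cos(\phi_j(x)-\phi_j(y))-\epsilon\sum_{j,x}m_j\cos\phi_j(x)-\zeta\sum_x\cos(\phi(x)-\theta),\tag{28}
$$

with $0<m_1\le\dots\le m_{N_F}$. Charged mesons are omitted.

Let $\sigma=\langle\cos\phi_j\rangle$ be the condensate at $\epsilon=\theta=0$, in the infinite-volume state with zero boundary values. By Ginibre's inequality [13], $\sigma>0$ whenever the XY model with coupling $\kappa$ is magnetized.

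Assume that the free energy at $\epsilon=0$ is differentiable under a common rescaling of $(\kappa,\zeta)$. By convexity this excludes at most countably many points on each ray. *Then*

$$
\lim_{\epsilon\to0}\frac{E(\theta)}\epsilon=\sigma\min_{\sum_j\alpha_j=\theta\ ({\rm mod}\ 2\pi)}\ \sum_jm_j(1-\cos\alpha_j).\tag{29}
$$

*If moreover $\sigma>0$ and*

$$
\frac1{m_1}<\sum_{j\ge2}\frac1{m_j},\tag{30}
$$

*then $E$ has a cusp at $\theta=\pi$ for all small $\epsilon>0$.*

Formula (29) and the triangle inequality (30) are familiar at tree level [5]. Here they hold with all fluctuations of (28) included.

We use a theorem of Pfister [21] on ferromagnetic lattice systems with spins in a compact abelian group. Wherever the free energy is differentiable in the inverse temperature, every translation-invariant Gibbs state is a mixture of images of the zero-boundary state under the symmetry group of the interaction.

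At $\epsilon=0$ the angle $\theta$ is removed by shifting $\phi_1$. The translation-invariant states at angle $\theta$ are therefore mixtures of states labelled by $\alpha$, with $\sum_j\alpha_j=\theta$ and $\langle e^{i\phi_j}\rangle=\sigma e^{i\alpha_j}$. The right derivative of the pressure at $\epsilon=0$ is the maximum of $\langle\sum_jm_j\cos\phi_j\rangle$ over these states [22]. Subtracting the results for the angles $0$ and $\theta$ gives (29).

At $\theta=\pi$, a minimizer in (29) has $m_j\sin\alpha_j$ independent of $j$. If $\sin\alpha_1=0$, all angles are $0$ or $\pi$, and the sum is at least $2m_1$. Put $J=\sum_{j\ge2}1/m_j$. The trial point $\alpha_j=\beta/m_j$ for $j\ge2$, $\alpha_1=\pi-\beta J$, has the value

$$
2m_1-\tfrac12\beta^2J(m_1J-1)+O(\beta^4).
$$

Under (30) this is smaller than $2m_1$ for small $\beta\ne0$. By compactness there is then a $b>0$ such that $\sin^2\alpha_1\ge b$ on all minimizers.

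Take any sequence $\epsilon_k\to0$ and infinite-volume limits of the torus states at $\theta=\pi$. A subsequence converges to a translation-invariant Gibbs state at $\epsilon=0$. By convexity of the pressure, this state attains the maximum above. Since $\sigma>0$, it is a mixture over minimizers.

Let $Y_B$ and $Y$ be the means of $\sin\phi_1$ on a box and on the torus. In the limit state, $\langle Y_B^2\rangle\ge\sigma^2b$ for every box. The infrared bound [18] applies to the spins $(\cos\phi_j,\sin\phi_j)$ and gives

$$
\langle Y_B^2\rangle\le\langle Y^2\rangle+O(L^{2-d}),
$$

uniformly in $\epsilon$. Fixing a large $L$, we obtain $\liminf_V\langle Y^2\rangle_\pi\ge\sigma^2b/2$ for large $k$ in the subsequence.

Now shift $\phi_1$ by $h$ in $Z(\pi+h)$. The steps leading to (25) give

$$
E(\pi+h)\le E(\pi)-\epsilon m_1\sigma\sqrt{b/2}\,|\sin h|+\tfrac12\epsilon m_1h^2 .
$$

Every sequence $\epsilon_k\to0$ thus has a subsequence with a cusp, so the cusp is present for all small $\epsilon$.

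The masses $(5,5,120)$ MeV used in [3] satisfy (30). When chiral symmetry is restored, $\sigma=0$ and (29) gives $E=o(\epsilon)$.

## 9. Conclusions

We have obtained the $\theta$ dependence of the screened instanton gas near the chiral limit without an expansion in the coupling or the fugacity. The susceptibility and the four-volume law take their Leutwyler–Smilga values at leading order, at every temperature. For small quark masses the gas has a first order transition at $\theta=\pi$. In the dilute limit this transition ends at $\chi_0=n$. With periodic mass terms obeying (30), it occurs wherever the condensate is non-zero, apart from the exceptional couplings described above.

These are statements about the long-wavelength models (1) and (28), not about QCD itself. The exponent in (7) is not expected to be optimal, and the constants are too weak to locate the physical quark masses. We have not proved exponential decay of the topological correlator. Nor have we excluded weaker singularities at $|\theta|<\pi$, although (5) limits any jump there to $O(\delta)\chi_0$.
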